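\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\C{\mathcal C}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Mod{\operatorname{Mod}}
\def\PMod{\operatorname{PMod}}
\def\Aut{\operatorname{Aut}}
\def\lk{\operatorname{lk}}
\def\id{\operatorname{id}}

\begin{document}

\title[Roots in mapping class groups]
{Extraction of roots in mapping class groups is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Roots of braids are unique up to conjugacy. We show that for surfaces of
unbounded genus the basic questions about roots are computationally hard.
For every fixed $k\ge2$ it is NP-hard to decide whether a mapping class is a
$k$-th power, and the problem is NP-complete for multitwists.
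It is coNP-hard to decide whether the square roots of a mapping class are all
conjugate, and \#P-hard to count their conjugacy classes.

The hardness results come from a realization theorem. To a finite coloured
digraph we attach a multitwist in the Torelli group whose $k$-th roots, up to
conjugacy, correspond to the conjugacy classes of free automorphisms of order
$k$ of the digraph, for all $k\ge2$ at once.
We also construct squares in genus $g$ that have descriptions of size $O(g)$,
although every square root needs size $\exp((1-o(1))\sqrt{g\log g})$.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a compact connected oriented surface. Its \emph{mapping class group}
$\Mod(S)$ consists of the isotopy classes of orientation-preserving
homeomorphisms that are the identity on $\partial S$.
A \emph{$k$-th root} of $f\in\Mod(S)$ is an element $\alpha$ with $\alpha^k=f$.
We write $T_c$ for the Dehn twist about a simple closed curve $c$.
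A \emph{multitwist} is a product of powers of twists about disjoint curves.

We regard the surface as part of the input.
A \emph{description} of $f$ consists of a triangulation of $S$ and an expression
$f=T_{\gamma_1}^{\pm1}\cdots T_{\gamma_m}^{\pm1}$ in which the $\gamma_j$ are
normal curves. Its \emph{size} is the number of triangles plus the total number
of points in which the $\gamma_j$ meet the edges.
When the input is said to be a multitwist, the $\gamma_j$ are given as disjoint
curves. Sizes are measured in unary, so our hardness results also hold when
curves and exponents are written in binary.

\begin{theorem}\label{thm:hard}
Fix an integer $k\ge2$. The input to each problem below is a description of a
mapping class $f$ of a closed surface of genus at least two.
\begin{itemize}
\item[(i)]
Deciding whether $f$ has a $k$-th root is NP-hard. The problem is NP-complete
for multitwists, even for those that lie in the Torelli group.
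\item[(ii)]
If $k$ is a prime power, then counting the conjugacy classes of $k$-th roots of
$f$ is \#P-hard.
\item[(iii)]
Deciding whether all square roots of $f$ are conjugate is coNP-hard, even when
$f$ is known to be a square.
\item[(iv)]
Deciding whether $f$ is a proper power is NP-hard.
\end{itemize}
The problem in {\rm(i)} is also NP-hard for surfaces with one boundary component.
\end{theorem}

Our starting point is the very different situation in low genus.
The first assertion of the next theorem answered a question of G.~S.~Makanin.

\begin{theorem}[J.~Gonz\'alez-Meneses~\cite{Gon03}, E.-K.~Lee and S.-J.~Lee~\cite{LL10}]
\label{thm:braid}
Any two $k$-th roots of a braid are conjugate. The same holds in the Artin groups
of types $\mathbf B_n$, $\tilde{\mathbf A}_{n-1}$ and $\tilde{\mathbf C}_{n-1}$.
\end{theorem}

\begin{theorem}[C.~Bonatti and L.~Paris~\cite{BP09}]\label{thm:BP}
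If $S$ has genus one and $\partial S\ne\emptyset$, then any two $k$-th roots of
an element of $\Mod(S)$ are conjugate.
\end{theorem}

Bonatti and Paris also showed that uniqueness fails from genus two on.
One may then ask for a criterion that tells whether a given mapping class has a
root, and whether that root is unique up to conjugacy.
Roots of a Dehn twist were found by Margalit and Schleimer~\cite{MS09} and
classified by McCullough and Rajeevsarathy~\cite{MR11}, and roots of twists about
multicurves were classified by Rajeevsarathy and Vaidyanathan~\cite{RV15}.
There are algorithms for finding roots, due to Fehrenbach and Los~\cite{FL07} for
pseudo-Anosov classes and to Kapari and Rajeevsarathy~\cite{KR21} in general.
For generic braids there is a fast algorithm~\cite{CGS19}.
Moreover, Baroni~\cite{Bar24} determines the Nielsen--Thurston type, on which the
proofs of Theorems~\ref{thm:braid} and~\ref{thm:BP} rest, in time that is
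polynomial in the genus as well.
Theorem~\ref{thm:hard} shows that, unless $\mathrm P=\mathrm{NP}$, no such
algorithm exists for either the existence or the uniqueness of roots.

The hardness results are consequences of an exact description of the roots of
certain multitwists. It uses the following notions.

\begin{definition}
A \emph{coloured digraph} $X$ is a finite set of vertices with a set of
\emph{arcs} $(x,y,c)$. Here the \emph{tail} $x$ and the \emph{head} $y$ are
distinct vertices, and the \emph{colour} $c$ is a positive integer not exceeding
the number of arcs.
\begin{itemize}
\item $X$ is \emph{connected} if its underlying undirected graph is connected.
\item $\Aut(X)$ is the group of permutations of the vertices that preserve the
set of arcs of each colour.
\item An element of $\Aut(X)$ is \emph{$k$-free} if each of its orbits on the
vertices has exactly $k$ elements.
\end{itemize}
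\end{definition}

\begin{theorem}\label{thm:main}
Let $X$ be a connected coloured digraph with $v$ vertices and $a$ arcs.
One can describe in polynomial time a multitwist $f_X$, in the Torelli group of
the closed surface of genus $3v+2a+1$, with the following property.
For every $k\ge2$, the conjugacy classes of $k$-th roots of $f_X$ are in
bijection with the conjugacy classes of $k$-free elements of $\Aut(X)$.
\end{theorem}

Our last theorem concerns a second, unconditional, obstacle to extracting roots:
the answer can be too long to write down.

\begin{theorem}\label{thm:long}
For infinitely many $g$ there is a triangulated closed surface of genus $g$ and a
mapping class $f$ with a description of size $O(g)$ such that
\begin{itemize}
\item[(i)] $f$ is a square;
\item[(ii)] every description of a square root of $f$ on this triangulation has
size at least $\exp\bigl((1-o(1))\sqrt{g\log g}\bigr)$.
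\end{itemize}
\end{theorem}

Several ingredients are borrowed. Lubiw~\cite{Lub81} proved that it is
NP-complete to decide whether a graph has a fixed-point-free automorphism of
order two. We need all orders and an exact count, and we obtain them from a
construction in the spirit of Cai, F\"urer and Immerman~\cite{CFI92}.
Lackenby~\cite{Lac17} encoded graphs by graph manifolds to show that the
homeomorphism problem for 3-manifolds is at least as hard as graph isomorphism.
Lemma~\ref{lem:cocycle} is the computation used in \cite{Gon03,LL10} for a cycle
of interior braids, and Lemma~\ref{lem:NP} is a combinatorial form of the
description of roots in~\cite{RV15}.

The results have two limitations. They do not extend Theorem~\ref{thm:braid} to
any further Artin group. Also, membership in NP is proved only for multitwists.
For general mapping classes, Theorem~\ref{thm:long} shows that a description of a
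root cannot serve as the certificate.

\begin{example}
Let $G$ be a finite group and let $X$ be its Cayley digraph, with one colour for
each of a set of nontrivial generators. Then $\Aut(X)=G$ acts freely on the
vertices. By Theorem~\ref{thm:main}, for every $k\ge2$ the conjugacy classes of
$k$-th roots of $f_X$ correspond to the conjugacy classes of elements of order
$k$ in $G$. For $G=\Z/2\times\Z/2$ with two generators we get a multitwist in
genus $29$ with exactly three conjugacy classes of square roots and no roots of
higher degree.
\end{example}

\section{Preliminaries}

Our general reference is \cite{FM12}. For a punctured surface, $\Mod$ is allowed
to permute the punctures, and $\PMod$ is the subgroup that fixes each of them.
Mapping classes are composed from right to left.

\subsection{Multitwists}

Let $S$ be closed of genus at least two. Let $\C$ be a nonempty set of disjoint,
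essential, pairwise non-isotopic curves, and let
$$
f=\prod_{c\in\C}T_c^{w(c)},\qquad w(c)\ne0.
$$
We call $w(c)$ the \emph{exponent} of $c$ and the components of $S\setminus\C$
the \emph{pieces}. The following facts are standard
\cite[Lemma 3.17 and Proposition 3.20]{FM12}.
\begin{enumerate}
\item[(M1)]
The twists $T_c$ form a basis of a free abelian group $\Z^{\C}$. A mapping class
commutes with $f$ if and only if it preserves $\C$ and the exponents.
\item[(M2)]
The restriction map from the stabilizer of $\C$ to $\Mod(S\setminus\C)$ has
kernel $\Z^\C$. In particular, the subgroup $G_0$ that preserves each curve of
$\C$ and each of its sides is a central extension
$$
1\to\Z^\C\to G_0\to\prod_{\Sigma}\PMod(\Sigma)\to1,
$$
where $\Sigma$ runs over the pieces.
\end{enumerate}

\begin{definition}
The \emph{dual graph} $\Gamma(f)$ has a vertex for each piece, labelled by its
genus, and an edge for each $c\in\C$, labelled by $w(c)$.
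Its automorphisms are label-preserving permutations of the vertices and
half-edges that respect incidence and the pairing of half-edges.
An automorphism $\sigma$ is \emph{$k$-free} if $\sigma^k=1$ and all its orbits on
vertices and on edges have exactly $k$ elements.
\end{definition}

By the classification of surfaces, every isomorphism of dual graphs is induced by
an orientation-preserving homeomorphism, which conjugates one multitwist to the
other. Writing $Z(f)$ for the centralizer of $f$, we therefore have an exact
sequence
\begin{equation}\label{eq:cent}
1\to G_0\to Z(f)\to\Aut\Gamma(f)\to1.
\end{equation}
Every root of $f$ lies in $Z(f)$. If two $k$-th roots of $f$ are conjugate, then
the conjugating element also lies in $Z(f)$.

\subsection{Pseudo-Anosov classes}

Let $i(\cdot,\cdot)$ denote the geometric intersection number, and let
$\lambda(\psi)$ be the stretch factor of a pseudo-Anosov class $\psi$.
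We use the following results.
\begin{enumerate}
\item[(P1)]
Let $\mathcal A$ and $\mathcal B$ be multicurves that together fill a surface.
A product of positive twists about curves of $\mathcal A$ and negative twists
about curves of $\mathcal B$, in which every curve occurs, is
pseudo-Anosov~\cite{Pen88}.
\item[(P2)]
On a sphere with $N\ge4$ punctures, $\log\lambda(\psi)\ge(\log2)/(4N-12)$
\cite{Pen91}.
\item[(P3)]
The centralizer of $\psi$ maps onto $\Z$ with finite kernel~\cite{McC82}.
\item[(P4)]
For every essential curve $c$ we have $i(\psi^jc,c)^{1/j}\to\lambda(\psi)$ as
$j\to\infty$ \cite[Chapter 14]{FM12}.
\end{enumerate}

\subsection{Weights of curves}

Fix a triangulation of a closed surface. The \emph{weight} $|\gamma|$ of an
essential curve is the least number of points in which a curve isotopic to
$\gamma$, and in general position, meets the edges. The minimum is attained by a
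normal curve.

\begin{lemma}\label{lem:weight}
For essential curves $\gamma$ and $\delta$ we have
$i(\gamma,\delta)\le|\gamma||\delta|$. If $\beta$ has a description of size $L$
on the given triangulation, then $|\beta(\delta)|\le e^{2L}|\delta|$.
\end{lemma}

\begin{proof}
Normal representatives can be drawn so that any two of their arcs cross at most
once. This gives the first inequality. It follows that
$$
|T_\gamma^{\pm1}(\delta)|\le|\delta|+i(\gamma,\delta)|\gamma|
\le(1+|\gamma|^2)|\delta|\le e^{2|\gamma|}|\delta|.
$$
Apply this to each twist in the description.
\end{proof}

\section{Roots of multitwists}

This section contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:hard}.
A root of a multitwist induces an automorphism of the dual graph.
Lemma~\ref{lem:free} shows that each $k$-free automorphism comes from a $k$-th
root, which is unique up to conjugacy. We then construct $f_X$ so that no other
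automorphism can occur (Lemma~\ref{lem:tag}); this gives Theorem~\ref{thm:main}.
Lemma~\ref{lem:system} converts a system of linear conditions into a digraph, and
Lemma~\ref{lem:NP} provides the certificates needed for membership in NP.

\begin{lemma}\label{lem:cocycle}
Let $Q$ be a direct product of finitely many groups. Let $\theta$ be an
automorphism of $Q$ with $\theta^k=\id$ that permutes the factors in cycles of
length $k$. If $u\,\theta(u)\cdots\theta^{k-1}(u)=1$, then $u=x\,\theta(x)^{-1}$
for some $x\in Q$.
\end{lemma}

\begin{proof}
It is enough to treat one cycle. Index its factors by $\Z/k$ and identify them by
powers of $\theta$, so that $\theta(y)_j=y_{j-1}$. The hypothesis gives
$u_0u_{k-1}\cdots u_1=1$. Put $x_0=1$ and $x_j=u_j\cdots u_1$ for $1\le j<k$.
Then $x_jx_{j-1}^{-1}=u_j$ for all $j\in\Z/k$.
\end{proof}

\begin{lemma}\label{lem:free}
Let $f$ be a multitwist and let $\sigma\in\Aut\Gamma(f)$ be $k$-free.
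\begin{itemize}
\item[(i)] Some $k$-th root of $f$ induces $\sigma$.
\item[(ii)] Any two $k$-th roots of $f$ that induce $\sigma$ are conjugate.
\end{itemize}
\end{lemma}

\begin{proof}
(i)\ \ The group $\langle\sigma\rangle$ acts freely on $\Gamma=\Gamma(f)$ and
inverts no edge. Thus $\Gamma\to\bar\Gamma=\Gamma/\langle\sigma\rangle$ is a
cyclic covering of degree $k$. Build a closed surface $\bar S$ with a surface of
the prescribed genus for each vertex of $\bar\Gamma$ and an annulus for each
edge. Pull the covering back along the collapsing map $\bar S\to\bar\Gamma$.
The result is a surface with a multicurve whose labelled dual graph is $\Gamma$,
so we may identify it with $S$. A deck transformation then gives a homeomorphism
$h$ of $S$ that induces $\sigma$ and satisfies $h^k=\id$.

Choose one curve from each $\sigma$-orbit in $\C$, and let $t$ be the product of
$T_c^{w(c)}$ over the chosen curves. Then $ht$ induces $\sigma$, and
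$$
(ht)^k=h^k\prod_{j=0}^{k-1}h^{-j}th^j=f.
$$

(ii)\ \ Let $\alpha$ and $\beta$ be two such roots. By \eqref{eq:cent} we have
$\beta=u\alpha$ with $u\in G_0$. Let $\theta$ be conjugation by $\alpha$.
Since $f$ is central in $G_0$, we have $\theta^k=\id$ on $G_0$. The equation
$\beta^k=\alpha^k$ reads $u\,\theta(u)\cdots\theta^{k-1}(u)=1$.

Apply Lemma~\ref{lem:cocycle} to $\prod_\Sigma\PMod(\Sigma)$. It gives $x\in G_0$
with $u\equiv x\,\theta(x)^{-1}$ modulo $\Z^\C$. The element
$x\alpha x^{-1}=x\,\theta(x)^{-1}\alpha$ is again a $k$-th root of $f$ that
induces $\sigma$. After replacing $\alpha$ by it, we may assume $u\in\Z^\C$.
Now $\theta$ permutes the basis of $\Z^\C$ in cycles of length $k$, so a second
application of Lemma~\ref{lem:cocycle} gives $y\in\Z^\C$ with
$u=y\,\theta(y)^{-1}$. Hence $\beta=y\alpha y^{-1}$.
\end{proof}

\begin{definition}\label{def:fX}
Let $X$ be a connected coloured digraph. We assemble a closed oriented surface
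$S_X$ from the following pieces.
\begin{itemize}
\item For each vertex $x$ take a piece $V_x$ of genus two, two pairs of pants
$Q_x$ and $Q'_x$, and a one-holed torus $L_x$. Join $V_x$ to $Q_x$ along a curve
$t_x$, join $Q_x$ to $Q'_x$ along two curves $b_x$ and $b'_x$, and join $Q'_x$ to
$L_x$ along a curve $s_x$. Give these curves the exponents
$$
w(t_x)=w(s_x)=2,\qquad w(b_x)=1,\qquad w(b'_x)=-1.
$$
\item For each arc $e=(x,y,c)$ take a two-holed torus $E_e$. Join it to $V_x$
along a curve of exponent $c$ and to $V_y$ along a curve of exponent $-c$.
\end{itemize}
Each $V_x$ has exactly as many boundary circles as these gluings require.
Let $f_X$ be the multitwist with the stated exponents.
\end{definition}

No piece is a disk or an annulus, so the curves are essential and pairwise
non-isotopic. The type of a piece can be read from the dual graph: the $V_x$ have
genus two, the $E_e$ and $L_x$ have genus one and different valences, and $Q_x$
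differs from $Q'_x$ by being adjacent to a piece of genus two. The exponents
record the direction and colour of each arc, and they distinguish $b_x$ from
$b'_x$. Therefore
\begin{equation}\label{eq:aut}
\Aut\Gamma(f_X)=\Aut(X).
\end{equation}
Assign to each piece and each curve the vertex $x$ for which it was introduced,
or the tail of the arc for which it was introduced. This assignment is
equivariant. So the two meanings of ``$k$-free'' agree under \eqref{eq:aut}.

\begin{lemma}\label{lem:tag}
Every $k$-th root of $f_X$ induces a $k$-free automorphism of $X$.
\end{lemma}

\begin{proof}
Let $\alpha^k=f_X$, and let $\sigma$ be the induced automorphism. Then
$\sigma^k=1$. Let $x$ be a vertex and let $d$ be the length of its orbit, so that
$d$ divides $k$.

Let $H$ be the subgroup of $\Mod(S_X)$ that preserves each of
$t_x,b_x,b'_x,s_x$ together with its sides. It contains $\alpha^d$.
The component $Y$ of $S_X\setminus(t_x\cup s_x)$ that contains $Q_x$ and $Q'_x$
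is a twice-punctured torus, and restriction gives a homomorphism $H\to\PMod(Y)$.
The image preserves $b_x$ and $b'_x$ with their sides. These curves cut $Y$ into
two thrice-punctured spheres, whose pure mapping class groups are trivial.
Hence the image lies in $\langle T_{b_x},T_{b'_x}\rangle\cong\Z^2$.

The element $f_X=(\alpha^d)^{k/d}$ is sent to $(1,-1)\in\Z^2$.
This vector is primitive, so $d=k$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
The dual graph has $4v+a$ vertices and $4v+2a$ edges, so its fundamental group
has rank $a+1$. The genera of the pieces add up to $3v+a$. Hence $S_X$ has genus
$3v+2a+1$.

The curves $t_x$ and $s_x$ are separating. The remaining curves come in pairs
that cobound a subsurface and have opposite exponents. Thus $f_X$ acts trivially
on homology.

Triangulate the pieces with three edges on each boundary circle, and join them by
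annuli made of six triangles. This takes $O(v+a)$ triangles, and the core of each
annulus meets six edges. The exponents are at most $\max(a,2)$ in absolute value.
So a description of $f_X$ is obtained in polynomial time.

By Lemma~\ref{lem:tag}, each $k$-th root determines a $k$-free element of
$\Aut(X)$, and conjugate roots determine conjugate elements. Every $k$-free
element occurs, by Lemma~\ref{lem:free}~(i). Suppose that two roots induce
conjugate elements. By \eqref{eq:cent} we can conjugate one of them in $Z(f_X)$
so that both induce the same element. They are then conjugate by
Lemma~\ref{lem:free}~(ii).
\end{proof}

\begin{definition}
Let $R=\Z/k$. A \emph{system} in $n$ variables is a list of \emph{constraints}
$(I_j,\lambda_j)$, $1\le j\le m$. Here $I_j\subset\{1,\ldots,n\}$ has between one
and five elements, and $\lambda_j:R^{I_j}\to R^{r_j}$ is a homomorphism with
$1\le r_j\le3$. We require the sets $I_j$ to cover $\{1,\ldots,n\}$.
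A \emph{solution} is a vector $x\in R^n$ such that $\lambda_j(x|_{I_j})$ has order
exactly $k$ for every $j$.
\end{definition}

\begin{lemma}\label{lem:system}
For fixed $k$, one can construct from a system, in polynomial time, a connected
coloured digraph $X$ with $\Aut(X)\cong R^n$ whose $k$-free automorphisms are
exactly the solutions.
\end{lemma}

\begin{proof}
The vertex set is the disjoint union of the \emph{blocks} $B_j=R^{I_j}$ and
$D_j=R^{r_j}$. There are the following families of arcs, each family with a
colour of its own.
\begin{itemize}
\item[(a)] For each block and each of its standard basis vectors $e$, the arcs
from $y$ to $y+e$, for all $y$ in the block.
\item[(b)] For each $j$, the arcs from $y\in B_j$ to $\lambda_j(y)\in D_j$.
\item[(c)] For each pair $i<j$, the arcs from $y\in B_i$ to $y'\in B_j$ such that
$y$ and $y'$ agree on $I_i\cap I_j$. If this intersection is empty, all pairs
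$(y,y')$ are included.
\end{itemize}
The digraph is connected and has $O(m^2k^{10})$ arcs.

A permutation preserves the families (a) if and only if it preserves every block
and acts on it as a translation. Say it translates $B_j$ by $\tau_j$ and $D_j$ by
$\tau'_j$. It preserves the families (b) if and only if
$\tau'_j=\lambda_j(\tau_j)$ for all $j$. It preserves the families (c) if and
only if the $\tau_j$ are the restrictions of one vector $x\in R^n$. This
identifies $\Aut(X)$ with $R^n$.

All orbits of a translation have length equal to its order. If
$\lambda_j(x|_{I_j})$ has order $k$, then so does $x|_{I_j}$. Hence $x$ is
$k$-free if and only if it is a solution.
\end{proof}

\begin{lemma}\label{lem:NP}
For fixed $k$, the problem of deciding whether a multitwist of a closed surface
has a $k$-th root is in NP.
\end{lemma}

\begin{proof}
Cut along the given curves, discard those that bound disks, merge parallel
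curves, and discard curves whose total exponent is zero. This computes
$\Gamma(f)$ in polynomial time. If no curve remains, then $f=1$ has a root.

Call the following data a \emph{model}.
\begin{itemize}
\item A compact oriented triangulated surface $F$, possibly disconnected, and an
orientation-preserving simplicial automorphism $h$ of $F$ with $h^k=\id$.
\item An $h$-invariant partition of the boundary circles into pairs.
\item For each boundary circle $b$, a positively oriented coordinate
$\theta\in\R/\Z$ in which the vertices are equally spaced and include $0$, and a
rational number $r_b$ such that $h$ maps $b$ to $h(b)$ by
$\theta\mapsto\theta+r_b$.
\end{itemize}
For each pair $(b,b')$ attach an annulus $[0,1]\times\R/\Z$, identifying
$(0,\theta)$ with $\theta\in b$ and $(1,\theta)$ with $-\theta\in b'$. Extend $h$
to a map from the annulus of $(b,b')$ to that of $(h(b),h(b'))$ by
$$
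(s,\theta)\mapsto\bigl(s,\ \theta+(1-s)r_b-sr_{b'}\bigr).
$$
Interchanging $b$ and $b'$ changes the coordinates by
$(s,\theta)\mapsto(1-s,-\theta)$ and gives the same map. We obtain a homeomorphism
$\alpha$ of a closed surface. Its $k$-th power is the identity on $F$, and on the
annulus of $(b,b')$ it is a twist with exponent
\begin{equation}\label{eq:exp}
\varepsilon\sum_{j=0}^{k-1}\bigl(r_{h^j(b)}+r_{h^j(b')}\bigr).
\end{equation}
The sign $\varepsilon$ depends only on the convention for twists.

A certificate is a model together with an isomorphism from the resulting labelled
dual graph to $\Gamma(f)$. It can be checked in polynomial time. If it exists,
then a homeomorphism carries $\alpha^k$ to $f$, so $f$ has a $k$-th root.

Conversely, let $\beta^k=f$ on a surface of genus $g$. Then $\beta$ induces a
class in $\Mod(S\setminus\C)$ whose $k$-th power is trivial. Apply Nielsen's
realization theorem \cite[Theorem 7.1]{FM12} to the first return class of each
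cycle of pieces. This represents the class by a homeomorphism $h$ of the compact
cut surface $F$ with $h^k=\id$. Lifting a triangulation of the quotient orbifold
gives an invariant triangulation with $O(kg)$ triangles.

First choose all $r_b$ in $[0,1)$. By (M2), the resulting $\alpha$ differs from
$\beta$ by an element of $\Z^\C$, which can be absorbed by adding integers to the
$r_b$. This gives a certificate. The number \eqref{eq:exp} depends only on the sum
of the numbers $r_b+r_{b'}$ over an $h$-orbit of pairs. We may therefore move all
the added integers in such an orbit to a single circle. Then every $|r_b|$ is at
most $\max_c|w(c)|+2k$, and the certificate has polynomial size.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:hard}}]
By Theorem~\ref{thm:main} and Lemma~\ref{lem:system}, a system yields in
polynomial time a multitwist $f_X$ in the Torelli group. Since $\Aut(X)$ is
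abelian, the number of conjugacy classes of $k$-th roots of $f_X$ equals the
number of solutions.

Let $Y$ be a finite simple graph with $N$ vertices, none of them isolated, and let
$P_Y(q)$ be the number of its proper colourings with $q$ colours. For fixed
$q\ge3$ it is NP-complete to decide whether $P_Y(q)>0$ \cite{GJ79}, and \#P-hard
to compute $P_Y(q)$ \cite{Lin86}.

\smallskip
(i) and (ii)\ \ Take a pair of variables $x_u\in R^2$ for each vertex $u$ of $Y$,
and the constraint $x_u-x_{u'}$ for each edge $uu'$. A vector in $R^2$ has order
$k$ if and only if it is nonzero modulo every prime divisor of $k$. Write
$k=\prod_pp^{e_p}$. By the Chinese remainder theorem, the number of solutions is
$$
\prod_{p\mid k}p^{2(e_p-1)N}\,P_Y(p^2).
$$
It is positive if and only if $P_Y(p_0^2)>0$, where $p_0$ is the least prime
divisor of $k$. Together with Lemma~\ref{lem:NP} this proves (i). If $k$ is a
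power of $p$, the number determines $P_Y(p^2)$, which proves (ii).

\smallskip
(iii)\ \ Let $k=2$. Take variables $y,z\in R$ and $x_u=(x_{u,1},x_{u,2})\in R^2$,
and the constraints
$$
z,\qquad (y,\ x_u-x_{u'})\quad\text{for each edge }uu',\qquad
(y+z,\ x_{u,i}+z)\quad\text{for all }u,i.
$$
The first constraint forces $z=1$. If $y=1$, the constraints of the second kind
hold, and those of the third kind say that all $x_u$ vanish. If $y=0$, those of
the third kind hold, and those of the second kind say that $x$ is a proper
colouring. Hence there are $1+P_Y(4)$ solutions. So $f_X$ is a square, and its
square roots are all conjugate if and only if $Y$ is not $4$-colourable.

\smallskip
(iv)\ \ Use the system of (i) with $k=2$. Every nontrivial element of $\Aut(X)$
has order two. By Theorem~\ref{thm:main}, $f_X$ has no root of degree greater than
two. Thus it is a proper power if and only if it is a square.

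\smallskip
It remains to treat surfaces with one boundary component. Add to the system of (i)
a new variable $z$ and the constraint $z$. This does not affect solvability.
The new block $D=R$ has $k$ vertices, and every solution permutes them cyclically.
Let $O$ be a disk with $k$ holes. For each $x\in D$ remove an open disk from $V_x$,
and glue the new boundary circle $o_x$ to one of the holes of $O$. On the resulting
surface $S'$ put
$$
f'=T_{\partial S'}\;f_X\prod_{x\in D}T_{o_x}.
$$

A $k$-th root of $f'$ preserves the curves and their exponents, because
$T_{\partial S'}$ is central. It also preserves $O$, which contains
$\partial S'$. So it induces an automorphism of $X$. The proof of
Lemma~\ref{lem:tag} applies without change, and this automorphism is a solution.

Conversely, given a solution, take $h$ and $t$ as in the proof of
Lemma~\ref{lem:free}~(i). Choose the removed disks and the gluings equivariantly,
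so that $h$ extends over $O$ as a rotation through $2\pi/k$. The resulting surface
and curves are identified with those of $S'$ by the classification of surfaces.
Modify the extension in a collar to make it the identity on $\partial S'$. With
the appropriate direction of rotation, this gives $h'\in\Mod(S')$ with
$(h')^k=T_{\partial S'}$. For any $x\in D$ we then have $(h'\,t\,T_{o_x})^k=f'$.
\end{proof}

\section{Squares whose roots are all long}

We now prove Theorem~\ref{thm:long}. The mapping class $f$ acts by the same
pseudo-Anosov braid on two planar halves of a surface. Every square root has to
interchange the halves, and it does so by two elements of the centralizer of that
braid. Their permutations must agree on the common boundary, and this forces one
of them to be a very high power.

Let $p_1<\cdots<p_m$ be the first $m$ odd primes, with $m\ge3$, and put
$$
n=p_1+\cdots+p_m,\qquad M=p_1\cdots p_m.
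$$
The prime number theorem gives $\log M\sim\sqrt{n\log n}$. Divide
$\{1,\ldots,n\}$ into consecutive intervals $J_1,\ldots,J_m$ of lengths
$p_1,\ldots,p_m$. Let $e_i=1$ if $i$ and $i+1$ lie in the same interval, and let
$e_i=2$ otherwise. In the braid group $B_n$, with Artin generators $\sigma_i$,
define
$$
\varphi=\prod_{i=1}^{n-1}\sigma_i^{(-1)^ie_i}.
$$
The cycles of its permutation have supports $J_1,\ldots,J_m$.

Let $\Sigma^\circ$ be the sphere with punctures $1,\ldots,n,\infty$. The stabilizer
of $\infty$ in $\Mod(\Sigma^\circ)$ is $B_n/\langle\Delta^2\rangle$, where
$\Delta^2$ is the full twist. We also write $\varphi$ for the image of the braid
in this group.

\begin{lemma}\label{lem:braid}
The class $\varphi$ is pseudo-Anosov. Its centralizer in $\Mod(\Sigma^\circ)$ is
an infinite cyclic group $\langle\psi\rangle$. The permutation of $\psi$ has order
$M$, and $\varphi=\psi^r$ with $r$ odd.
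\end{lemma}

\begin{proof}
Consider the double cover of the plane branched over $1,\ldots,n$. The generators
$\sigma_i$ lift to the twists about a chain of curves that fills the cover.
By (P1), the lift of $\varphi$ is pseudo-Anosov. Essential curves of
$\Sigma^\circ$ lift to essential curves, so $\varphi$ is neither reducible nor
periodic.

On the $n+1$ punctures, $\varphi$ has cycles of the distinct lengths
$1,p_1,\ldots,p_m$. An element of the centralizer therefore fixes $\infty$ and
acts on each $J_i$ as a power of a $p_i$-cycle. Suppose that such an element has
finite order $d>1$. It is represented by a rotation of the sphere, so all
punctures except $\infty$ and at most one other have orbits of length $d$. This
gives $d=p_i$ for every $i$, which is impossible. By (P3) the centralizer is
infinite cyclic. Write it as $\langle\psi\rangle$, with $\varphi=\psi^r$.
Then $\psi$ acts on each $J_i$ as a nontrivial power of a $p_i$-cycle, so its
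permutation has order $M$.

For a braid that preserves every $J_i$, let $\lk_{ij}$ be half the signed number
of crossings between the strands of $J_i$ and those of $J_j$, where $i\ne j$.
This is a homomorphism to $\Z$, and $\lk_{ij}(\Delta^2)=p_ip_j$ is odd. Hence
$\nu=\lk_{12}+\lk_{13}\bmod2$ is defined modulo $\Delta^2$, and in particular on
$\langle\psi\rangle$. We have $\lk_{12}(\varphi)=\pm1$ and $\lk_{13}(\varphi)=0$.
Thus $r\,\nu(\psi)=\nu(\varphi)=1$, and $r$ is odd.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:long}}]
Let $\Sigma$ be a disk with $n$ holes in a row, with each boundary circle
parametrized by $\R/\Z$. Take two copies $\Sigma_0$ and $\Sigma_1$ with the same
orientation, and glue each boundary circle of $\Sigma_0$ to the corresponding
circle of $\Sigma_1$ by $\theta\mapsto-\theta$. The result is a closed surface $S$
of genus $g=n$. Interchanging the two copies defines an orientation-preserving
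involution $\iota$ of $S$.

Let $u$ and $v$ be homeomorphisms of $\Sigma$ that fix the outer circle, respect
the parametrizations, and induce the same permutation of the holes. They define a
homeomorphism $(u,v)$ of $S$, and $\iota(u,v)\iota=(v,u)$. Represent $\sigma_i$ by
a homeomorphism $s_i$ of this kind, supported in a disk around the holes $i$ and
$i+1$. Let $\tilde\varphi$ be the corresponding product representing $\varphi$,
and put
$$
f=(\tilde\varphi,\tilde\varphi).
$$

Triangulate $\Sigma$ by a row of $n$ identical squares, each with one hole,
surrounded by a collar. Use this triangulation on both copies, so that $S$ has
$O(n)$ triangles and $\iota$ is simplicial. Each $(s_i,s_i)$ is supported in a
two-holed torus, and these subsurfaces and maps have the same form for all $i$.
The mapping class group of a two-holed torus is generated by twists. So
$(s_i,s_i)$ is a product of a bounded number of twists about curves of bounded
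weight, and $f$ has a description of size $O(g)$.

\smallskip
(i)\ \ Let $a_0=(M+1)/2$. The exponents $a_0$ and $1-a_0$ differ by $M$, so
$u=\tilde\varphi^{a_0}$ and $v=\tilde\varphi^{1-a_0}$ induce the same permutation.
We have
$$
\bigl(\iota(u,v)\bigr)^2=(v,u)(u,v)=(\tilde\varphi,\tilde\varphi)=f.
$$

(ii)\ \ Let $\beta^2=f$. The $n+1$ gluing circles form the canonical reduction
system of $f$, because $f$ is pseudo-Anosov on both complementary components.
So $\beta$ preserves this system. If $\beta$ preserved $\Sigma_0$, it would induce
a square root of $\varphi$ in $\Mod(\Sigma^\circ)$. That root would lie in
$\langle\psi\rangle$, which is impossible since $r$ is odd.

Hence $\beta$ interchanges $\Sigma_0$ and $\Sigma_1$, and $\iota\beta$ preserves
each of them. Let $u,v\in\Mod(\Sigma^\circ)$ be the classes that $\iota\beta$
induces on $\Sigma_0$ and $\Sigma_1$. The equation $\beta^2=f$ gives
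$vu=uv=\varphi$. Thus $u$ and $v$ commute with $\varphi$, and
$$
u=\psi^a,\qquad v=\psi^{r-a}\qquad\text{for some }a\in\Z.
$$
Both classes induce the permutation by which $\iota\beta$ acts on the gluing
circles. Therefore $M$ divides $2a-r$. This number is odd, hence nonzero, and so
$|a|+|r-a|\ge M$. Interchanging the names of the two copies if necessary, we may
assume $|a|\ge M/2$.

Suppose that $\beta$ has a description of size $L$, and let $c$ be an essential
curve in $\Sigma_0$. Intersection numbers of curves in $\Sigma_0$ are the same in
$\Sigma^\circ$ and in $S$. Since $\iota$ preserves weights,
Lemma~\ref{lem:weight} gives
$$
i(\psi^{aj}c,c)=i\bigl((\iota\beta)^jc,c\bigr)\le e^{2Lj}|c|^2
\qquad\text{for all }j\ge1.
$$
Take $j$-th roots and let $j\to\infty$. By (P4) and (P2),
$$
2L\ge|a|\log\lambda(\psi)\ge\frac M2\cdot\frac{\log2}{4n-8}.
$$
As $g=n$ and $\log M\sim\sqrt{n\log n}$, this is the required bound.
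\end{proof}

\end{document}
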